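\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathsf P}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title[Large partial quotients in all dimensions]{Large partial quotients in all dimensions: Hausdorff dimension theory of best approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratios of consecutive best approximation denominators of a real $m\times n$ matrix are the natural substitutes for partial quotients, although no Gauss map generating them is known when $m+n\ge3$. For all such $m,n$ and all norms, we determine the Hausdorff dimension of the set of matrices in which a prescribed pattern of large ratios, of any prescribed size, occurs infinitely often. This carries the dimension theorems of Wang--Wu, Huang--Wu--Xu, Tan--Tian--Wang and Tan--Zhou to every dimension. The answer involves a pressure function, for which we prove a variational principle on the space of lattices.
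\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
The partial quotients of an irrational number $[a_1,a_2,\ldots]$ measure the jumps between its best rational approximations: the denominators of the convergents satisfy $a_k\le q_k/q_{k-1}\le a_k+1$. The dimension theory of large partial quotients goes back to Good \cite{G} and {\L}uczak \cite{Lu}. Large products $a_ka_{k+1}$ entered it through the work of Kleinbock and Wadleigh \cite{KW} on Dirichlet's theorem. Pairs of large partial quotients entered it through the work of Diamond and Vaaler \cite{DV} on trimmed sums.

For $\varphi\colon\N\to[1,\infty)$ define $B$ and, when $B=\infty$, also $b$ by
$$\log B=\liminf_{k\to\infty}\frac{\log\varphi(k)}k,\qquad \log b=\liminf_{k\to\infty}\frac{\log\log\varphi(k)}k .$$

\begin{thm}[Wang--Wu \cite{WW}, Huang--Wu--Xu \cite{HWX}, Tan--Tian--Wang \cite{TTW}, Tan--Zhou \cite{TZ}]\label{old}
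Let $\varphi$ be non-decreasing. Consider the four sets of real numbers for which, for infinitely many $k$, respectively
\begin{itemize}
\item[\rm(1)] $a_k\ge\varphi(k)$;
\item[\rm(2)] $a_ka_{k+1}\ge\varphi(k)$;
\item[\rm(3)] $a_j\ge\varphi(k)$ for two indices $j\le k$;
\item[\rm(4)] $a_ja_{j+1}\ge\varphi(k)$ for two indices $j\le k$.
\end{itemize}
Their Hausdorff dimension is $1$ if $B=1$ and $1/(1+b)$ if $B=\infty$. Otherwise it is the root of $P(s)=\kappa\log B$. Here $P(s)$ is the pressure of the potential $-s\log|T_G'|$ for the Gauss map $T_G$, and $\kappa$ equals $s$, $s^2$, $3s-1$ and $3s-1-s^2$ respectively.
\end{thm}

Further patterns are treated in \cite{BR,BGH,HS,X}. All these results are one-dimensional, and their proofs use the fact that digits can be concatenated freely.

The questions make sense in any dimension. Fix arbitrary norms on $\R^m$ and $\R^n$. We consider real $m\times n$ matrices $A$ with $A\mathbf q\notin\Z^m$ for every nonzero $\mathbf q\in\Z^n$. The \emph{best approximation denominators} $\mathbf q_0,\mathbf q_1,\ldots$ of $A$ are shortest vectors realizing the successive values of the step function
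$$R\mapsto\min\{\operatorname{dist}(A\mathbf q,\Z^m)\colon \mathbf q\in\Z^n,\ 0<\|\mathbf q\|\le R\}.$$
From now on we write
$$Q_k=Q_k(A)=\|\mathbf q_k\|^n,\qquad a_k=a_k(A)=Q_k/Q_{k-1},$$
and call the $a_k$ the \emph{partial quotients} of $A$. Lagarias \cite{La} began the systematic study of best approximations. Their almost sure behaviour has been understood recently: Cheung and Chevallier \cite{CC} proved that $k^{-1}\log Q_k$ converges almost everywhere, and Shapira--Weiss \cite{SW} and Aggarwal--Ghosh \cite{AG1,AG2} obtained equidistribution, general norms and a central limit theorem. To our knowledge, no part of Theorem \ref{old} has been extended to this setting. This paper provides the extension.

Throughout,
$$d=m+n\ge3,\qquad \omega=\frac nd,\qquad \chi=\frac1m+\frac1n=\frac d{mn}.$$
Let $X$ be the space of unimodular lattices in $\R^d$ and let $g_t=\operatorname{diag}(e^{t/m}I_m,e^{-t/n}I_n)$. An \emph{ergodic measure} will mean an ergodic $g_1$-invariant probability measure $\mu$ on $X$. We denote its entropy by $h_\mu$. We denote by $\beta_\mu>0$ the mean number of best approximations per unit time, defined in Subsection \ref{minimal}. The first result constructs the pressure function.

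\begin{thm}\label{thm1}
For $0\le\lambda<1$ the limit
$$\Pp(\lambda)=\lim_{k\to\infty}\frac1k\log\int_{[0,1]^{mn}}Q_k(A)^\lambda\,dA$$
exists, and
\begin{equation}\label{var}
\Pp(\lambda)=\sup_{\mu\ \mathrm{ergodic}}\frac{h_\mu-d+\lambda}{\beta_\mu}.
\end{equation}
The function $\Pp$ is a convex increasing homeomorphism of $[0,1)$ onto $[0,\infty)$.
\end{thm}

A \emph{pattern} is a nonzero continuous function $\Phi\colon[0,\infty)^r\to[0,\infty)$ which is homogeneous of degree one and non-decreasing in each variable. Define
\begin{align*}
\mathcal E(\Phi,\varphi)=\big\{A\colon\ &\text{for infinitely many $k$ there is $j\le k$ with}\\
&\Phi(\log a_j,\ldots,\log a_{j+r-1})\ge\log\varphi(k)\big\},\\
\mathcal F(\Phi,\varphi)=\big\{A\colon\ &\text{for infinitely many $k$ there are $k_1<\cdots<k_r<k+r$ with}\\
&\Phi(\log a_{k_1},\ldots,\log a_{k_r})\ge\log\varphi(k)\big\}.
\end{align*}
Then $\mathcal E\subset\mathcal F$. If $\varphi$ is non-decreasing and unbounded, requiring $j=k$ does not change $\mathcal E$. The \emph{cost} of the pattern is
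\begin{equation}\label{cost}
\kappa(\lambda)=\min_{\Phi(w)\ge1}\ \max_{1\le i\le r}\big((1-\lambda)(w_1+\cdots+w_{i-1})+(1-\omega\lambda)w_i\big).
\end{equation}
It is positive, continuous and non-increasing on $[0,1]$.

\begin{thm}\label{thm2}
For every pattern $\Phi$ and every $\varphi\colon\N\to[1,\infty)$, the sets $\mathcal E(\Phi,\varphi)$ and $\mathcal F(\Phi,\varphi)$ have the same Hausdorff dimension.
\begin{itemize}
\item[\rm(1)] If $1\le B<\infty$, it equals $mn-\dfrac{mn}{m+n}\lambda_B$, where $\lambda_B\in[0,1)$ is the unique root of
$$\Pp(\lambda)=\kappa(\lambda)\log B .$$
In particular it equals $mn$ if $B=1$.
\item[\rm(2)] If $B=\infty$, it equals $mn-\dfrac{mnb}{m+nb}$, read as $m(n-1)$ if $b=\infty$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Put $\xi=1-\omega\lambda$ and $\zeta=(1-\omega)\lambda$. The formulas of Theorem \ref{thm2} hold for the sets of $A$ such that, for infinitely many $k$,
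\begin{itemize}
\item[\rm(1)] $a_k\cdots a_{k+r-1}\ge\varphi(k)$, where $\varphi$ is non-decreasing and unbounded, with
$$\kappa=\xi^r/(\xi^{r-1}+\xi^{r-2}\zeta+\cdots+\zeta^{r-1});$$
\item[\rm(2)] $a_j\ge\varphi(k)$ for $r$ indices $j\le k$, with $\kappa=r\xi-(r-1)\zeta$;
\item[\rm(3)] $a_ja_{j+1}\ge\varphi(k)$ for two indices $j\le k$, with $\kappa=\xi-\zeta^2/(\xi+\zeta)$.
\end{itemize}
\end{cor}

We add some comments on the statements and their proofs.
\begin{itemize}
\item Setting $m=n=1$ and $\lambda=2-2s$ gives $\Pp(\lambda)=P(s)$, $\xi=s$ and $\zeta=1-s$. The formulas then become those of Theorem \ref{old}. For weighted products in dimension one, an optimization problem of the type \eqref{cost} appears in \cite{BR}.

\item As $B\to\infty$, the dimension tends to $mn-mn/(m+n)$ for every pattern. This is the dimension of the set of singular matrices \cite{CC16,DFSU,KKLM}. It plays the role of the number $1/2$ in dimension one.

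\item The main difficulty is that the number of best approximations along an orbit of $g_t$ is discontinuous. It can jump when two lattice vectors have components of equal norm, and the perturbations used to join orbit segments do not die out in the directions commuting with $g_t$. Proposition \ref{ties} shows that such ties are invisible to every ergodic measure with $h_\mu>d-1$, whatever the norms. This is the threshold that we need, because orbits staying in the cusp have entropy at most $d-1$, by Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM}. We combine these two facts with Misiurewicz's proof of the variational principle.

\item The criterion of \cite{KW} linking $a_ka_{k+1}$ to Dirichlet's theorem is specific to $m=n=1$. We make no claim about Dirichlet non-improvable matrices.
\end{itemize}

\noindent\textbf{Notation.} We write $Y\ll Z$ or $Y=O(Z)$ if $|Y|\le CZ$. The constant $C$ may change from line to line. It may depend on the norms and on parameters already fixed. The Euclidean norm of a matrix is $|\cdot|$.

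\section{Preliminaries}

\subsection{Best approximations and minimal vectors}\label{minimal}
Let $G=\SL_d(\R)$ and $\Gamma=\SL_d(\Z)$. We give $X=G/\Gamma$ the metric induced by a right invariant metric on $G$. Vectors of $\R^d=\R^m\times\R^n$ are written $v=(y,z)$, with $\|v\|=\max(\|y\|,\|z\|)$. For matrices $M$ and $N$ of sizes $m\times n$ and $n\times m$, put
$$u(M)(y,z)=(y+Mz,z),\qquad u^-(N)(y,z)=(y,z+Ny).$$
Thus $g_tu(M)=u(e^{\chi t}M)g_t$. Let $x_A=u(A)\Z^d$.

A nonzero vector $(y,z)$ of a lattice $x$ is \emph{minimal} if every nonzero $(y',z')\in x$ with $\|y'\|\le\|y\|$ and $\|z'\|\le\|z\|$ gives equality in both places. We identify minimal vectors having the same pair of norms, and order them by $\|z\|$. Define the \emph{time} and the \emph{depth} of $v=(y,z)$ by
$$t(v)=\chi^{-1}\log(\|z\|/\|y\|),\qquad U(v)=-\log(\|y\|^m\|z\|^n).$$
The times of the minimal vectors increase strictly. If $t(v)$ is finite, both components of $g_{t(v)}v$ have norm $e^{-U(v)/d}$. If $v$ is also minimal, this vector is a shortest vector of $g_{t(v)}x$.

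Let $v_k=(y_k,\mathbf q_k)\in x_A$, where $\|y_k\|=\operatorname{dist}(A\mathbf q_k,\Z^m)$. Minkowski's theorem gives
\begin{equation}\label{mink}
\|y_k\|^mQ_{k+1}\ll1,\quad\text{that is,}\quad U(v_k)\ge\log a_{k+1}-C .
\end{equation}
The definitions give
\begin{equation}\label{time}
t(v_k)=\log Q_k+\omega U(v_k).
\end{equation}
The minimal vectors of $x_A$ with $z\ne0$ are exactly those $v_k$ for which $y_k$ is shorter than all nonzero vectors of $\Z^m$; see \cite[\S3]{CC}. In particular $v_k$ is minimal once $Q_{k+1}$ exceeds a constant.

We count minimal vectors by the functions
$$f(x)=\sum_{v\in x\ \mathrm{minimal}}\max(0,1-|t(v)|),\qquad f_T(x)=\sum_{j=0}^{T-1}f(g_jx),$$
and we put $\beta_\mu=\int f\,d\mu$. A lattice has a \emph{tie} if it contains nonzero vectors $(y,z)\ne\pm(y',z')$ with $\|y\|=\|y'\|$ or $\|z\|=\|z'\|$.

\begin{lem}\label{basic}
\begin{itemize}
\item[\rm(1)] The function $f$ is bounded, and it is continuous at each lattice without ties. The number of minimal vectors of $x$ with time in $[0,T]$ is $f_T(x)+O(1)$, and
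\begin{equation}\label{count}
\#\{k\colon t(v_k)\le T\}=f_T(x_A)+O(1).
\end{equation}
\item[\rm(2)] For each compact $K\subset X$ we have $\mu(K)\ll\beta_\mu$, uniformly over ergodic measures $\mu$. In particular $\beta_\mu>0$.
\end{itemize}
\end{lem}
\begin{proof}
(1) A minimal vector with $|t(v)|\le1$ is at most $C$ times as long as the shortest vector of $x$. By a packing argument there are boundedly many of them. This bounds $f$, and gives the count because the integer translates of $\max(0,1-|t|)$ sum to one. By \eqref{mink} and \eqref{time}, boundedly many $v_k$ have negative time, so \eqref{count} follows.

The vectors contributing to $f$ lie in a fixed ball, and so do the vectors that could violate their minimality. If $x$ has no tie, then no nonzero $v\in x$ has a zero component (compare $v$ with $2v$), and the finitely many inequalities deciding minimality are strict. Hence $f$ is continuous at $x$.

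(2) Each $g_jx$ has a shortest vector $g_jv$ with $v$ minimal. Among the $v$ arising for $0\le j<T$, at most one has $t(v)<0$ and at most one has $t(v)>T$. A given $v$ serves for boundedly many $j$ with $g_jx\in K$, since then $1\ll\|g_jv\|\ll1$. So there are $O(f_T(x)+1)$ visits to $K$ before time $T$. Now apply the ergodic theorem.
\end{proof}

\subsection{Entropy and the cusp}
We have $h_\mu\le d$, with equality for the Haar measure. The next statement is \cite[Theorems 1.3, 1.5 and Remark 1.6]{KKLM}, after rescaling time by $mn$.

\begin{lem}[Kadyrov--Kleinbock--Lindenstrauss--Margulis]\label{KKLM}
For each $\varepsilon>0$ there is a compact set $K_\varepsilon\subset X$ with the following properties.
\begin{itemize}
\item[\rm(1)] Every ergodic measure satisfies $h_\mu\le d-1+\mu(K_\varepsilon)+\varepsilon$.
\item[\rm(2)] Let $K\subset X$ be compact and $R\ge1$. Uniformly for $x\in K$ and $\ell\in\N$, the set
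$$\{M\colon |M|\le R,\ g_ju(M)x\notin K_\varepsilon\text{ for all integers }0<j<\ell\}$$
is covered by $O(e^{(d-1+\varepsilon)\ell})$ balls of radius $e^{-\chi\ell}$.
\end{itemize}
\end{lem}

An ergodic measure $\mu$ has \emph{leafwise measures} $\mu_x$ along the group $\{u(M)\}$. These are Radon measures on the space of matrices $M$, defined for $x$ in a conull set, and they have the following properties \cite[\S\S6--7, in particular Theorems 6.3 and 7.6]{EL}.
\begin{itemize}
\item[(L1)] Up to a scalar, $\mu_{u(M)x}$ is the translate of $\mu_x$ by $-M$. A Borel set $Y$ is $\mu$-null if and only if $\mu_x\{M\colon u(M)x\in Y\}=0$ for almost all $x$.
\item[(L2)] Up to a scalar, $\mu_{g_1x}$ is the image of $\mu_x$ under $M\mapsto e^\chi M$.
\item[(L3)] The local dimension of $\mu_x$ at $0$ exists and equals $h_\mu/\chi$.
\end{itemize}
(The entropy formula may be stated with large or with small balls. The two forms agree by (L2) and the ergodic theorem.) The same holds for $u^-$, with $g_{-1}$ in place of $g_1$.

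\subsection{Mixing}
Let $P^-\subset G$ be the group of block lower triangular matrices. If $\alpha\in P^-$ is within a small distance $\delta$ of the identity, then $g_t\alpha g_{-t}$ is within $O(\delta)$ of the identity for all $t\ge0$.

\begin{lem}\label{connect}
Let $K\subset X$ be compact, $x'\in X$, $\rho>0$, and let $\mathcal N$ be a neighbourhood of the identity in $P^-$. For all large $\ell$ and all $x\in K$ there is $M$ with $|M|\le\rho$ and $g_\ell u(M)x\in\mathcal Nx'$.
\end{lem}
\begin{proof}
The sets $\{g_\ell u(M)x\colon|M|\le\rho/2\}$ equidistribute, uniformly for $x\in K$ \cite[\S2]{KM}. So $g_\ell u(M)x\in u(M')\mathcal Nx'$ for some $|M|\le\rho/2$ and $|M'|\le1$. Replace $M$ by $M-e^{-\chi\ell}M'$.
\end{proof}

For $v\ne0$ let $X_v$ be the set of lattices containing $v$ as a primitive vector. The stabilizer $H_v\cong\SL_{d-1}(\R)\ltimes\R^{d-1}$ of $v$ acts transitively on $X_v$ and preserves a probability measure $\nu_v$. The formula of Siegel and Weil reads
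\begin{equation}\label{siegel}
\int_X\sum_{v\in x\ \mathrm{primitive}}F(x,v)\,dx=c_d\int_{\R^d}\int_{X_v}F(x,v)\,d\nu_v(x)\,dv .
\end{equation}

\begin{lem}\label{mix}
For Borel sets $Y,Y'\subset X_v$ we have $\nu_v(Y\cap\alpha^{-1}Y')\to\nu_v(Y)\nu_v(Y')$ as the image of $\alpha\in H_v$ in $\SL(\R^d/\R v)$ tends to infinity.
\end{lem}
\begin{proof}
The matrix coefficients of an irreducible unitary representation of a connected real algebraic group vanish at infinity modulo its projective kernel \cite[Theorem 6.1]{HM}. Since $d\ge3$, the group $H_v$ is perfect, and its proper closed normal subgroups have finite image in $\SL_{d-1}(\R)$. So the coefficients of each nontrivial irreducible representation tend to zero in the stated sense. Now decompose the space of functions of mean zero in $L^2(X_v)$ into irreducibles, and use dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
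In this section we \emph{define} $\Pp$ by \eqref{var}, and show that it is the growth rate of the moments.

By Lemma \ref{KKLM}(1) with $\varepsilon=1-\lambda$ and Lemma \ref{basic}(2), we have $h_\mu-d+\lambda\le C\beta_\mu$. So $\Pp$ is finite on $[0,1)$. As a supremum of affine functions it is convex and lower semicontinuous, hence continuous. We have $\Pp(0)=0$, and $\Pp$ is strictly increasing because $\beta_\mu\le\sup f$.

\subsection{Measures of large entropy give no mass to ties}
\begin{lem}\label{tangent}
Let $\mu$ be ergodic. There is a linear space $V^+$ of $m\times n$ matrices, of codimension at most $(d-h_\mu)/\chi$, with the following property. For each Borel set $Y\subset X$ and almost every $x\in Y$, the space $V^+$ is spanned by limits of sequences $M_i/|M_i|$ with $0\ne M_i\in V^+$, $M_i\to0$ and $u(M_i)x\in Y$. There is a space $V^-$ of $n\times m$ matrices with the same properties for $u^-$.
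\end{lem}
\begin{proof}
Let $V(x)$ be the span of the part of the support of $\mu_x$ in the open unit ball. By (L2), $V(g_1x)\subset V(x)$. Recurrence forces equality almost everywhere. By ergodicity, $V(x)$ is almost surely a fixed space $V^+$. By (L1) and (L3), $\mu_x$ has local dimension $h_\mu/\chi$ at $\mu_x$-almost every point. Hence $\dim V^+\ge h_\mu/\chi$, which is the bound on the codimension.

By compactness, for almost every $x$ there is $\eta>0$ such that the $\eta$-neighbourhood of every hyperplane of $V^+$ misses a proportion at least $\eta$ of the $\mu_x$-mass of the unit ball. By recurrence, some $\eta$ works for infinitely many of the points $g_jx$, $j>0$. By (L2), for arbitrarily small $R$ the $\eta R$-neighbourhood of each hyperplane then misses a proportion $\eta$ of the mass of the ball of radius $R$.

By (L1) and the Besicovitch density theorem, for almost all $x\in Y$ the origin is a $\mu_x$-density point of $\{M\colon u(M)x\in Y\}$. So this set contains arbitrarily small nonzero $M\in V^+$ at distance at least $\eta|M|$ from any given hyperplane of $V^+$.
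\end{proof}

\begin{pro}\label{ties}
If $\mu$ is ergodic and $h_\mu>d-1$, then $\mu$-almost no lattice has a tie.
\end{pro}
\begin{proof}
Put $c=(d-h_\mu)/\chi$. Then $c<mn/(m+n)$, so
\begin{equation}\label{smallc}
c<\min(m,n),\qquad 2c<\max(m,n).
\end{equation}
By recurrence, almost no lattice has a nonzero vector with a zero component. We exclude ties between first components; the other case follows by exchanging $m$ with $n$ and $V^+$ with $V^-$.

Suppose that such ties have positive measure. Then on some open set there are continuously varying lattice vectors $v=(y,z)$ and $v'=(y',z')$, with $v\neq\pm v'$, such that $\|y\|=\|y'\|$ on a set $Y$ of positive measure. We shall shrink $Y$ several times, keeping its measure positive. We may assume $y\ne\pm y'$, so that $y$ and $y'$ are linearly independent.

Choose in a Borel way functionals $\psi_y$ on $\R^m$ of norm one with $\psi_y(y)=\|y\|$. By Lusin's theorem we may assume that $\psi=\psi_y$ and $\psi'=\psi_{y'}$ depend continuously on $x\in Y$.

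\emph{Step 1.} We have
$$\psi_y(Mz)\le\|y+Mz\|-\|y\|\le\psi_{y+Mz}(Mz),$$
and similarly for $v'$. If $x$ and $u(M)x$ lie in $Y$ and $M\to0$, it follows that $\psi(Mz)-\psi'(Mz')=o(|M|)$. By Lemma \ref{tangent} we may therefore assume that on $Y$
$$\psi(Mz)=\psi'(Mz')\qquad(M\in V^+).$$

\emph{Step 2.} The map $u^-(N)$ leaves $y,y',\psi,\psi'$ unchanged, and it adds $Ny,Ny'$ to $z,z'$. So Lemma \ref{tangent} gives, almost everywhere on $Y$,
$$\operatorname{tr}(MN\Theta)=0\quad(M\in V^+,\ N\in V^-),\qquad\text{where }\Theta=y\otimes\psi-y'\otimes\psi'.$$
On the space of all pairs $(M,N)$ this bilinear form has rank $n\operatorname{rank}\Theta$. Hence $n\operatorname{rank}\Theta\le2c<2n$. Since $y$ and $y'$ are independent, $\Theta\ne0$. Thus $\Theta$ has rank one, $\psi'=\pm\psi$, and
$$n\le2c .$$
Make the sign constant on $Y$ and put $(y'',z'')=v\mp v'$. Then $\psi(MNy'')=0$ for $M\in V^+$ and $N\in V^-$.

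\emph{Step 3.} If $V^-y''=\R^n$, then $\psi\circ M=0$ for all $M\in V^+$. This gives $c\ge n$, contrary to \eqref{smallc}. So some nonzero functional $\theta$ on $\R^n$ vanishes on $V^-y''$. The matrix $y''\otimes\theta$ then lies in the annihilator of $V^-$, which has dimension at most $c$. The vector $y''$ is a multiple of one of its columns. Therefore $y''$ lies in one of $n$ fixed subspaces of $\R^m$ of dimension at most $c$, and we may assume that it is the same subspace $W$ throughout $Y$.

A third application of Lemma \ref{tangent} gives $V^+z''\subset W$ almost everywhere on $Y$. As $z''\ne0$, the codimension of $V^+$ is at least $m-c$. So $m\le2c$. Together with $n\le 2c$ this contradicts \eqref{smallc}.
\end{proof}

\subsection{The upper bound for the moments}
\begin{pro}\label{counting}
Let $0\le\lambda<1$, $\eta>0$, $R\ge1$, and let $K_0\subset X$ be compact. Uniformly for $x\in K_0$, $T\in\N$ and $k\ge0$, the set $\{M\colon|M|\le R,\ f_T(u(M)x)\le k\}$ is covered by
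$$O\big(e^{\Pp(\lambda)k+(d-\lambda+\eta)T}\big)$$
balls of radius $e^{-\chi T}$.
\end{pro}
\begin{proof}
Put $p=\Pp(\lambda)\ge0$. Let $f_*$ be the lower semicontinuous envelope of $f$, extended by zero to $X\cup\{\infty\}$. Every ergodic measure satisfies
\begin{equation}\label{erg}
h_\mu-p\int f_*\,d\mu\le d-\lambda .
\end{equation}
This is trivial if $h_\mu\le d-1$. Otherwise $f_*=f$ almost everywhere by Proposition \ref{ties}, and it follows from the definition of $\Pp$.

Suppose that the proposition fails. Then along a sequence with $T\to\infty$ there are $x$, $k$ and an $e^{-\chi T}$-separated subset $\Sigma$ of the given set such that
\begin{equation}\label{contra}
\log\#\Sigma\ge pk+(d-\lambda+\eta)T .
\end{equation}
Choose $M\in\Sigma$ and $j\in\{0,\dots,T-1\}$ uniformly at random. Along a subsequence, the law of $g_ju(M)x$ converges to a $g_1$-invariant probability measure $\bar\mu$ on $X\cup\{\infty\}$. Let $\bar\mu=\int\mu\,d\pi(\mu)$ be its ergodic decomposition. By semicontinuity,
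\begin{equation}\label{lsc}
\liminf k/T\ge\int f_*\,d\bar\mu .
\end{equation}

\emph{A partition.} Choose a relatively compact set $K$ containing $K_{1-\lambda}$ and all $u(M)K_0$ with $|M|\le R$. We take it to be a finite disjoint union of Borel sets with $\bar\mu$-null boundaries, on the closure of each of which $G\to X$ has a continuous section. This gives a section $\sigma\colon K\to G$ with bounded image. If $x'\in K$ first returns to $K$ at the integer time $\ell$, define $\gamma(x')\in\Gamma$ by $g_\ell\sigma(x')=\sigma(g_\ell x')\gamma(x')$.

Fix a large $L$. Let $\mathcal Q$ be the partition consisting of the complement of $K$, the set of points of $K$ which do not return by time $L$, and the level sets of $(\ell,\gamma)$ on the rest of $K$. It is finite and has null boundaries. Let $H_T$ be the Shannon entropy of the $\mathcal Q$-itinerary of $u(M)x$ at the times $0,\ldots,T-1$. Misiurewicz's argument \cite[proof of Theorem 8.6]{Wa} gives
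\begin{equation}\label{mis}
\limsup\frac{H_T}T\le h_{\bar\mu}(g_1,\mathcal Q)\le\int_{\{\mu(K)>0\}}h_\mu\,d\pi(\mu).
\end{equation}

\emph{Points with a given itinerary.} The itinerary determines the visits to $K$. They cut $[0,T]$ into gaps. Let $E$ be the total length of the gaps longer than $L$.

At a visit $j$ write $g_ju(M)\sigma(x)=\sigma(g_ju(M)x)\gamma_j(M)$. Since $\sigma(K)$ is bounded, $\gamma_j(M)$ determines $M$ up to $O(e^{-\chi j})$. For the same reason $\gamma_j$ takes $O(1)$ values on a ball of radius $e^{-\chi j}$. Across a gap of length $\ell\le L$ between two visits, $\gamma_{j+\ell}$ is determined by $\gamma_j$ and the itinerary. Across a longer one, Lemma \ref{KKLM}(2) with $\varepsilon=1-\lambda$ leaves $O(e^{(d-\lambda)\ell})$ possibilities. The same lemma bounds the number of choices of $M\in\Sigma$ across the final gap. So an itinerary is shared by at most $C^{T/L+2}e^{dL}e^{(d-\lambda)E}$ elements of $\Sigma$, where $C$ does not depend on $L$. Writing $\overline E$ for the mean of $E$ over $\Sigma$, we get
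$$\log\#\Sigma\le H_T+(d-\lambda)\overline E+O(T/L+L).$$

Let $Y_L$ be the set of points which avoid $K$ at the integer times $1\le j\le\sqrt L$. It has null boundary. The orbit lies in $Y_L$ throughout each long gap, except at $O(\sqrt L)$ times. Hence $\limsup\overline E/T\le\bar\mu(Y_L)+O(L^{-1/2})$. As $L\to\infty$, $\bar\mu(Y_L)$ tends to $\pi\{\mu(K)=0\}$. Using \eqref{mis}, \eqref{lsc} and then \eqref{erg}, we obtain
\begin{align*}
\limsup\frac{\log\#\Sigma-pk}T&\le\int_{\{\mu(K)>0\}}\Big(h_\mu-p\int f_*\,d\mu\Big)d\pi+(d-\lambda)\,\pi\{\mu(K)=0\}\\
&\le d-\lambda .
\end{align*}
This contradicts \eqref{contra}.
\end{proof}

Let $\lambda<\lambda'<1$ and $\eta=(\lambda'-\lambda)/2$. If $Q_k(A)\ge e^T$, then $t(v_k)\ge T-C$, and so $f_T(x_A)\le k+C$. By Proposition \ref{counting} with $\lambda'$, the set of such $A\in[0,1]^{mn}$ has measure $O(e^{\Pp(\lambda')k-(\lambda+\eta)T})$. Summing over $T$ gives $\int Q_k^\lambda\,dA\ll e^{\Pp(\lambda')k}$. Letting $\lambda'\to\lambda$ proves the upper bound in Theorem \ref{thm1}.

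\subsection{Cells and their subdivisions}\label{cells}
We now build a substitute for the cylinders of continued fractions.

Since $d\ge3$, there is a lattice $x_*$ with a basis containing $v_+=(y_*,0)$ and $v_-=(0,z_*)$, both of the same small norm $\tau$, such that all its vectors outside $\Z v_++\Z v_-$ have norm at least $2\tau$. Extend $v_\pm$ continuously to vectors $v_\pm(x)\in x$ on a neighbourhood $\mathcal U$ of $x_*$. We take $\mathcal U$ so small that $\|v_\pm(x)-v_\pm\|<\tau/10$, and that the only nonzero vectors of $x\in\mathcal U$ of norm at most $3\tau/2$ are
\begin{equation}\label{eight}
\pm v_+(x),\qquad\pm v_-(x),\qquad\pm v_+(x)\pm v_-(x).
\end{equation}
Fix a small $\rho\in(0,1)$, and then a much smaller open neighbourhood $\mathcal O$ of $x_*$. We require that $u(M)\overline{\mathcal O}\subset\mathcal U$ for $|M|\le\rho$. We also require that for each $x\in\overline{\mathcal O}$ there is $M$ with $|M|\le\rho/4$ for which $u(M)v_-(x)$ has zero first component.

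A \emph{cell of time $t\in\N$} is a ball $\{A\colon|A-A_0|\le\rho e^{-\chi t}\}$ whose lattice $x=g_tx_{A_0}$ belongs to $\mathcal O$. By Lemma \ref{connect} there is a cell inside $[0,1]^{mn}$.

Let $\ell$ be an integer with $e^{\chi\ell}\ge2$. A \emph{subdivision of length $\ell$} of the cell is given by a $3\rho e^{-\chi\ell}$-separated set of matrices $M$ with $|M|\le\rho/2$ and $g_\ell u(M)x\in\mathcal O$. Its \emph{children} are the cells of time $t+\ell$ with centres $A_0+e^{-\chi t}M$. They lie inside the parent, at mutual distances at least $\rho e^{-\chi(t+\ell)}$.

\begin{lem}[Ordinary subdivisions]\label{ordinary}
Let $\mu$ be ergodic with $h_\mu>d-1$, and let $\varepsilon>0$. There is $L$ such that every cell, of time $t$ say, has a subdivision of length $L$ with at least $e^{(h_\mu-\varepsilon)L}$ children, and
$$f_{t+L}(x_A)-f_t(x_A)\le(\beta_\mu+\varepsilon)L\quad\text{for every $A$ in a child.}$$
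\end{lem}
\begin{proof}
By Proposition \ref{ties}, $f$ is continuous $\mu$-almost everywhere. So there is a bounded Lipschitz function $F\ge f$ with $\int F\,d\mu<\beta_\mu+\varepsilon/2$. Fix a compact set $K$ with $\mu(K)>1/2$ and a $\mu$-typical point $x'$.

By (L1), (L3) and the theorems of Birkhoff and Egorov, there is a subset $\mathcal G$ of the unit ball with $\mu_{x'}(\mathcal G)>0$ such that, for all large $T$ and all $M\in\mathcal G$,
$$\sum_{j<T}F(g_ju(M)x')\le(\beta_\mu+\varepsilon/2)T,\qquad
\mu_{x'}\{M'\colon|M'-M|\le10e^{-\chi T}\}\le e^{-(h_\mu-\varepsilon/4)T}.$$
For infinitely many $T$, at least half of the mass of $\mathcal G$ satisfies $g_Tu(M)x'\in K$. For large such $T$, this part of $\mathcal G$ contains a $10e^{-\chi T}$-separated set $\Sigma$ with $\#\Sigma\ge e^{(h_\mu-\varepsilon/2)T}$.

Fix a small $\delta>0$. Lemma \ref{connect} gives a large $\ell$, independent of $T$, with two properties. First, for each $x\in\mathcal O$ there is $M_1$ with $|M_1|\le\rho/4$ and $g_\ell u(M_1)x=\alpha x'$, where $\alpha\in P^-$ is within $\delta$ of the identity. Second, each lattice within distance one of $K$ is sent into $\mathcal O$ by some $g_\ell u(M_2)$ with $|M_2|\le1$.

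For $|M|\le1$, factor $u(M)\alpha^{-1}=\alpha_M^{-1}u(\widehat M)$ with $\alpha_M\in P^-$. Then $\alpha_M$ is within $O(\delta)$ of the identity, $|\widehat M|\le2$, and $M\mapsto\widehat M$ is $2$-bi-Lipschitz. Since $u(\widehat M)\alpha=\alpha_Mu(M)$, the forward orbits of $u(\widehat M)\alpha x'$ and $u(M)x'$ stay within $O(\delta)$ of each other. For $M\in\Sigma$ choose $M_2$ for the lattice $g_Tu(\widehat M)\alpha x'$. The matrices
$$M_1+e^{-\chi\ell}\widehat M+e^{-\chi(\ell+T)}M_2\qquad(M\in\Sigma)$$
are $3e^{-\chi(\ell+T)}$-separated and define a subdivision of length $L=T+2\ell$.

Let $A$ lie in the child corresponding to $M$, and let $0\le j<T$. Then $g_{t+\ell+j}x_A$ is within $O(\delta+e^{-\chi(T-j)})$ of $g_ju(M)x'$. Hence
$$f_{t+L}(x_A)-f_t(x_A)\le(\beta_\mu+\varepsilon/2+O(\delta))T+O(\ell).$$
It remains to take $\delta$ small and then $T$ large.
\end{proof}

\begin{lem}[Excursions]\label{excursion}
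There are $c_0>0$ and $\ell_0\in\N$ with the following property. For each integer $\ell\ge\ell_0$ and each sign $\varsigma=\pm1$, every cell has a subdivision of length $\ell$ with at least $c_0e^{(d-1)\ell}$ children, all of whose matrices satisfy
\begin{equation}\label{turn}
g_\ell u(M)v_-(x)=\varsigma\,v_+(g_\ell u(M)x).
\end{equation}
\end{lem}
\begin{proof}
It suffices to show that the matrices with $|M|\le\rho/2$ which satisfy $g_\ell u(M)x\in\mathcal O$ and \eqref{turn} have measure $\gg e^{-\ell}$. A maximal separated subset then gives the subdivision. By the choice of $\mathcal O$, it is enough to prove this with $|M|\le\rho/4$, uniformly for $x$ in a compact set $\mathcal C\subset\mathcal U$ on which $v_-(x)$ has zero first component.

Fix $x_1\in\mathcal C$, and small neighbourhoods $\mathcal V$ of $x_1$ and $\mathcal W$ of $x_*$. We claim that for large $\ell$ the set
$$\mathcal S=\{x'\in\mathcal V\colon g_\ell x'\in\mathcal W,\ g_\ell v_-(x')=\varsigma v_+(g_\ell x')\}$$
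has Haar measure $\gg e^{-\ell}$.

Put $v^0=v_-(x_1)$ and fix $\alpha_0\in G$ with $\alpha_0v^0=\varsigma v_+$. For a small fixed $\delta$, consider the vectors $v$ with $\|v-v^0\|<\delta$ and $\|g_\ell v-\varsigma v_+\|<\delta$. For large $\ell$ they form a product of two balls of radii $\delta e^{-\ell/m}$ and $\delta$, which has volume $\gg e^{-\ell}$. For each such $v$ choose $\alpha_1,\alpha_2\in G$ within $O(\delta)$ of the identity with $\alpha_1v^0=v$ and $\alpha_2\varsigma v_+=g_\ell v$. Then
$$\alpha=\alpha_0^{-1}\alpha_2^{-1}g_\ell\alpha_1\in H_{v^0}.$$

The image of $\alpha$ in $\SL(\R^d/\R v^0)$ tends to infinity with $\ell$, uniformly in $v$. Indeed, if $m\ge2$, the map $\R^d/\R v\to\R^d/\R g_\ell v$ induced by $g_\ell$ expands a fixed vector $(y,0)$ with $y\notin\R y_*$ by a factor $\gg e^{\ell/m}$. If $n\ge2$, its inverse expands in the same way.

For small $\delta$, the sets $\alpha_1^{-1}\mathcal V$ and $\alpha_0^{-1}\alpha_2^{-1}\mathcal W$ contain fixed neighbourhoods of the points $x_1$ and $\alpha_0^{-1}x_*$ of $X_{v^0}$. So Lemma \ref{mix} gives $\nu_v(\mathcal V\cap g_{-\ell}\mathcal W)\gg1$. Each lattice of $X_v\cap\mathcal V\cap g_{-\ell}\mathcal W$ belongs to $\mathcal S$ and has $v$ as its vector $v_-$. The claim now follows from \eqref{siegel}.

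Let $x\in\mathcal V$. Every $x'\in\mathcal V$ can be written as $\alpha'u(M)x$, with $M$ small and $\alpha'\in P^-$ near the identity. In these coordinates the Haar measure is comparable to a product measure. By Fubini's theorem, for some $\alpha'$ the set of small $M$ with $\alpha'u(M)x\in\mathcal S$ has measure $\gg e^{-\ell}$. Since $g_\ell\alpha'g_{-\ell}$ stays near the identity, these $M$ have the required properties, provided $\mathcal V$ and $\mathcal W$ were small enough. Finitely many sets $\mathcal V$ cover $\mathcal C$.
\end{proof}

Alternating the signs prevents any further best approximation from appearing between two excursions. We take $\ell_0$ large.

\begin{lem}\label{run}
Starting from a cell of time $t$, perform excursions of lengths $\ell_1,\ldots,\ell_{r+1}$ with alternating signs, where $r\ge1$. Let $A$ lie in one of the final cells. Then the vector $g_{-t}v_-(g_tx_A)$ is a best approximation $v_j$ with $j\le f_t(x_A)+C$, and
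$$|\log a_{j+i}-\ell_i|\le n\quad(1\le i\le r),\qquad Q_{j+r}\gg e^{t+\ell_1+\cdots+\ell_r}.$$
\end{lem}
\begin{proof}
Put $t_i=t+\ell_1+\cdots+\ell_i$, so that $g_{t_i}x_A\in\mathcal U$. For $0\le i\le r$ define $v^{(i)}\in x_A$ by $g_{t_i}v^{(i)}=v_-(g_{t_i}x_A)$. For $1\le i\le r$ write $g_{t_i}v^{(i-1)}=(y,z)$ and $g_{t_i}v^{(i)}=(y',z')$. Let $\varsigma$ be the sign of the $i$-th excursion. By \eqref{turn} we have $(y,z)=\varsigma v_+(g_{t_i}x_A)$. Moreover:
\begin{itemize}
\item $y$ and $-e^{\ell_{i+1}/m}y'$ are both within $\tau/10$ of $\varsigma y_*$;
\item $z'$ and $e^{\ell_i/n}z$ are both within $\tau/10$ of $z_*$.
\end{itemize}
With $\theta=e^{-\ell_i/n}$, this gives $\|z+z'\|\ge(1+\theta)\|z'\|-\theta\tau/5>\|z'\|$. Likewise $\|y-y'\|>\|y\|$. Also $\|z\|<\|z'\|$ and $\|y'\|<\|y\|$.

By \eqref{eight}, the product of the closed balls of radii $\|y\|$ and $\|z'\|$ contains no nonzero vectors of $g_{t_i}x_A$ except $\pm(y,z)$ and $\pm(y',z')$. So $v^{(0)},\ldots,v^{(r)}$ are consecutive minimal vectors $v_j,\ldots,v_{j+r}$. The estimates for $a_{j+i}$ and $Q_{j+r}$ hold because $e^{-t_i/n}\|\mathbf q_{j+i}\|$ lies between $0.9\tau$ and $1.1\tau$.

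Consider finally the predecessor of $v^{(0)}$. Either its time is at most $t$, or its image under $g_t$ is one of the vectors \eqref{eight} other than $\pm v_-$. In both cases its time is at most $t+C$. Now use \eqref{count}.
\end{proof}

\subsection{The lower bound for the moments}
Only measures with $h_\mu>d-1$ matter in \eqref{var}. Take such a measure, and apply $J$ ordinary subdivisions to a fixed cell in $[0,1]^{mn}$. The final cells have time $T=JL+O(1)$ and total measure $\gg e^{(h_\mu-\varepsilon-d)JL}$.

If $A$ lies in one of them and $k\ge(\beta_\mu+\varepsilon)JL+C$, then $t(v_k)>T$ by \eqref{count}. Hence $e^{-T/n}\|\mathbf q_k\|=\|g_Tv_k\|\gg1$. Taking $J$ maximal for a given $k$, we find
$$\liminf_{k\to\infty}\frac1k\log\int Q_k^\lambda\,dA\ge\frac{h_\mu-\varepsilon-d+\lambda}{\beta_\mu+\varepsilon}.$$
So the limit in Theorem \ref{thm1} exists and equals $\Pp(\lambda)$.

It remains to show that $\Pp$ is unbounded. From the fixed cell perform excursions of lengths $\ell_1,\ldots,\ell_k,\ell_0$ with alternating signs, where $\ell_1,\dots,\ell_k\ge\ell_0$ are multiples of $3n$. The final cells have total measure $\gg c_0^ke^{-(\ell_1+\cdots+\ell_k)}$. By Lemma \ref{run}, $Q_{k+C}\gg e^{\ell_1+\cdots+\ell_k}$ on them, and different sequences $(\ell_i)$ give disjoint sets. Therefore
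$$e^{\Pp(\lambda)}\ge c_0\sum_{\ell\ge\ell_0,\ 3n\mid\ell}e^{-(1-\lambda)\ell},$$
and the right side tends to infinity as $\lambda\to1$. This proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}
The root $\lambda_B$ exists and is unique by Theorem \ref{thm1}. The claimed dimension is $(d-\lambda_B)/\chi$ when $B<\infty$. When $B=\infty$ it is $(d-\lambda^*(b))/\chi$, where
$$\lambda^*(b)=\frac b{1+\omega(b-1)},\qquad\lambda^*(\infty)=\frac1\omega .$$
By periodicity we may work in $[0,1]^{mn}$. We bound the dimension of $\mathcal F$ from above and that of $\mathcal E$ from below.

\subsection{The upper bound for $\mathcal F(\Phi,\varphi)$}
For integers $T,k,S,U\ge0$, let $\mathcal A(T,k,S,U)$ be the set of $A\in[0,1]^{mn}$ which have an index $j\le k$ with the following properties:
\begin{itemize}
\item $v_j$ is minimal, $T\le t(v_j)<T+1$, and $U\le\max(0,U(v_j))$;
\item some $r$ or fewer of $a_1,\ldots,a_j$ have product at least $e^S$.
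\end{itemize}
By \eqref{time}, this set is empty unless $S,U\ll T+1$.

\begin{lem}\label{cover}
Let $0\le\lambda<1$ and $\eta>0$. Then $\mathcal A(T,k,S,U)$ is covered by
$$O\Big(\exp\big(\Pp(\lambda)k+(d-\lambda+\eta)T-(1-\lambda)S-(1-\omega\lambda)U\big)\Big)$$
balls of radius $e^{-\chi T}$.
\end{lem}
\begin{proof}
Fix a small $\varepsilon>0$. Let $K$ be a compact set containing all $x_A$, and all $u(M)K_\varepsilon$ with $|M|\le1$.

Let $A$ belong to the given set. Mark the vectors $v_i$, $i<j$, for which $a_{i+1}$ is one of the chosen factors. We may discard bounded factors at the cost of $O(1)$ in $S$. So we may assume that all marked vectors are minimal and have positive time.

Cut $[0,T]$ into gaps at the integer times when the orbit of $x_A$ visits $K$. The final gap runs from the last visit to $T$, and we regard it as also containing the times in $[T,T+1)$. Select the final gap and every gap containing the time of a marked vector. We claim that the total length $E$ of the selected gaps satisfies
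\begin{equation}\label{long}
E\ge S+\omega U-C .
\end{equation}
Let $t(v_i)$ lie in the gap $[s,s']$. Then $e^{-s/n}\|\mathbf q_i\|=\|g_sv_i\|\gg1$, so $Q_i\gg e^s$. If the gap is not the final one, then also $e^{s'/m}\|y_i\|=\|g_{s'}v_i\|\gg1$, so $Q_{i+1}\ll e^{s'}$ by \eqref{mink}. Hence the factors attached to this gap have product $O(e^{s'-s})$. For the final gap the product is $O(Q_je^{-s})$, which is $O(e^{T-s-\omega U})$ by \eqref{time}. Multiplying these bounds proves \eqref{long}.

Sort the matrices $A$ by the positions of the selected gaps, and by the integer parts $k_1,k_2,\ldots$ of the sums of $f$ over the complementary intervals. There are $(T+2)^{O(1)}$ classes, and $\sum k_i\le k+C$ by \eqref{count}. Every one of these gaps and intervals starts with a visit to $K$. We cover a class by going through them in order. On $[s,s+\ell]$ we replace each ball of radius $e^{-\chi s}$ by balls of radius $e^{-\chi(s+\ell)}$.

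On a complementary interval, Proposition \ref{counting} multiplies the number of balls by $O(e^{\Pp(\lambda)k_i+(d-\lambda+\varepsilon)\ell})$. On a selected gap, Lemma \ref{KKLM}(2) multiplies it by $O(e^{(d-1+\varepsilon)\ell})$.

The final gap $[s,T]$, of length $\ell$, gives a further saving. Let $A'$ be within $e^{-\chi T}$ of a member of the class. By the choice of $K$, its orbit avoids $K_\varepsilon$ at the integer times in $(s,T]$. At time $T$ its lattice has a nonzero vector of norm $O(e^{-U/d})$. So it avoids $K_\varepsilon$ for a further time $(1-\omega)U-C$. By Lemma \ref{KKLM}(2), the matrices $A'$ near a given ball of radius $e^{-\chi s}$ have measure $O(e^{-ds-(1-\varepsilon)(\ell+(1-\omega)U)})$. Comparing volumes, the factor for the final gap is $O(e^{(d-1+\varepsilon)\ell-(1-\varepsilon)(1-\omega)U})$.

The logarithm of the product of all the factors is at most
$$\Pp(\lambda)k+(d-\lambda+\varepsilon)T-(1-\lambda)E-(1-\varepsilon)(1-\omega)U+C .$$
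Now use \eqref{long}, the identity $(1-\lambda)\omega+1-\omega=1-\omega\lambda$, and the bound $U\ll T+1$.
\end{proof}

For $B=1$ there is nothing to prove.

\smallskip
\noindent\textbf{Case I: $1<B<\infty$.} Let $0\le\lambda<\lambda_B$, and choose $1<B_1<B$ with $\Pp(\lambda)<\kappa(\lambda)\log B_1$. Let $A\in\mathcal F$. By \eqref{cost}, for infinitely many $k$ there are $i\le r$ and $k_1<\cdots<k_i<k+r$ with
$$(1-\lambda)\log(a_{k_1}\cdots a_{k_{i-1}})+(1-\omega\lambda)\log a_{k_i}\ge\kappa(\lambda)k\log B_1 .$$
Take $j=k_i-1$ and use \eqref{mink}. We find that $A\in\mathcal A(T,k+r,S,U)$ for some parameters with
$$(1-\lambda)S+(1-\omega\lambda)U\ge\kappa(\lambda)k\log B_1-C .$$
In particular $k,S,U\ll T$. By Lemma \ref{cover}, the union of these sets for a given $T$ is covered by $O(T^3e^{(d-\lambda+\eta)T})$ balls of radius $e^{-\chi T}$. Every $A\in\mathcal F$ lies in this union for infinitely many $T$. So $\dim_H\mathcal F\le(d-\lambda+\eta)/\chi$. Let $\eta\to0$ and $\lambda\to\lambda_B$.

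\smallskip
\noindent\textbf{Case II: $B=\infty$.} The argument of Case I now applies to every $\lambda<1$. This settles the case $b=1$.

If $b>1$, take $1<b_1<b$. We use an idea of {\L}uczak \cite{Lu}. For $A\in\mathcal F$ the sequence $b_1^{-k}\log Q_k$ is unbounded. Its records give infinitely many $j$ with
$$\log Q_{j+1}\ge\max(b_1\log Q_j,\ b_1^{j}).$$
Let $T$ and $U$ be the integer parts of $t(v_j)$ and $U(v_j)$. By \eqref{mink} and \eqref{time},
$$T\le\Big(\omega+\frac1{b_1-1}\Big)U+C,\qquad j\ll\log T .$$
Lemma \ref{cover} with $S=0$ now gives, for every $\lambda<1$,
$$\chi\dim_H\mathcal F\le d-\lambda-\frac{(1-\omega\lambda)(b_1-1)}{1+\omega(b_1-1)} .$$
As $\lambda\to1$ and $b_1\to b$, the right side tends to $d-\lambda^*(b)$.

\subsection{The lower bound for $\mathcal E(\Phi,\varphi)$}

\subsubsection{Mass distribution and H\"older exponent}
Start with a cell and perform an infinite sequence of subdivisions. At step $i$, all cells undergo a subdivision of the same type and the same length $L_i$, and we keep exactly $Z_i$ children of each cell. For an excursion we take $Z_i=\lceil c_0e^{(d-1)L_i}\rceil$. For an ordinary subdivision we take $L_i=L$ and $Z_i=\lceil e^{(h_\mu-\varepsilon)L}\rceil$, with $\mu$, $\varepsilon$ and $L$ fixed. Let $\mathcal K$ be the resulting Cantor set. Given $\lambda$, put
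$$D_i=\log(Z_1\cdots Z_i)-(d-\lambda)(L_1+\cdots+L_i).$$

\begin{lem}\label{mass}
Let $0\le\lambda\le1/\omega$. Suppose that $D_i$ is bounded below, and that $D_{i-1}-(1-\omega\lambda)L_i$ is bounded below over the steps $i$ which are excursions. Then $\dim_H\mathcal K\ge(d-\lambda)/\chi$.
\end{lem}
\begin{proof}
Distribute a unit mass equally among the children at each step. A cell of level $i-1$ and time $t$ then has mass $O(e^{-D_{i-1}-(d-\lambda)t})$. Consider a ball centred in $\mathcal K$ of radius $\rho e^{-\chi(t+\theta)}$, where $0<\theta\le L_i$. It meets only one cell of level $i-1$. By the mass distribution principle, it suffices to show that its mass is $O(e^{-(d-\lambda)(t+\theta)})$.

This is clear if step $i$ is ordinary, since then $\theta\le L$. Suppose that step $i$ is an excursion, and write $v_-(x)=(y,z)$. By \eqref{turn}, the matrices of the subdivision satisfy $\|y+Mz\|\ll e^{-L_i/m}$. So they lie within $O(e^{-L_i/m})$ of an affine subspace of codimension $m$. Those whose children meet our ball also lie in a ball of radius $O(e^{-\chi\theta})$. By a comparison of volumes, their number is $O(e^{d(L_i-\theta)}\min(1,e^{\theta/\omega-L_i}))$. Their proportion among the $Z_i$ children is thus
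$$\ll e^{-d\theta}\min(e^{L_i},e^{\theta/\omega})\le e^{-(d-\lambda)\theta}e^{(1-\omega\lambda)L_i}.$$
Here we bounded the minimum by the geometric mean with weights $1-\omega\lambda$ and $\omega\lambda$. The hypothesis on $D_{i-1}$ completes the proof.
\end{proof}

\subsubsection{The Cantor subset for $B<\infty$}
Let $\lambda_B<\lambda<1$. By \eqref{var} we can choose $B_1>B$, an ergodic measure $\mu$ and $\varepsilon>0$ such that
$$\Delta:=\frac{h_\mu-\varepsilon-d+\lambda}{\beta_\mu+\varepsilon}>\kappa(\lambda)\log B_1 .$$
In particular $h_\mu>d-1$. Take $L$ from Lemma \ref{ordinary}, and let $w$ attain the minimum in \eqref{cost}.

The construction runs in stages. At each stage choose $k$ with $\varphi(k)\le B_1^k$, very large in terms of the earlier stages. First perform
$$\big\lfloor(k-\sqrt k)/((\beta_\mu+\varepsilon)L)\big\rfloor$$
ordinary subdivisions. Each of them increases $D$, and together they raise it by at least $\Delta k-O(\sqrt k)$. At the time $t$ now reached, $f_t(x_A)\le k-\sqrt k/2$ on all the cells.

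Then perform $r+1$ excursions with alternating signs and lengths
$$\ell_i=\lceil w_ik\log B_1\rceil+\ell_0+n\quad(1\le i\le r),\qquad\ell_{r+1}=\ell_0 .$$
An excursion of length $\ell$ lowers $D$ by at most $(1-\lambda)\ell+C$. By the choice of $w$, just before the $i$-th excursion we have
$$D-(1-\omega\lambda)\ell_i\ge(\Delta-\kappa(\lambda)\log B_1)k-O(\sqrt k)\ge0 .$$
So Lemma \ref{mass} applies.

Let $A\in\mathcal K$. By Lemma \ref{run}, each stage gives an index $j<k$ with
$$\Phi(\log a_{j+1},\ldots,\log a_{j+r})\ge\Phi(w)k\log B_1\ge\log\varphi(k).$$
In particular $A$ has infinitely many best approximations, and $\mathcal K\subset\mathcal E$. Letting $\lambda\to\lambda_B$ gives $\dim_H\mathcal E\ge(d-\lambda_B)/\chi$.

\subsubsection{The Cantor subset for $B=\infty$}
Here we use only excursions, with alternating signs. By Lemma \ref{run}, each $A\in\mathcal K$ has an index $j$ with $\log a_{j+i}\ge L_i-n$ for all $i\ge1$.

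If $b<\infty$, take $b_1>b$ and $L_i=\lceil b_1^i\rceil+\ell_0+n$. Then $\Phi(\log a_k,\ldots,\log a_{k+r-1})\gg b_1^k$ for all large $k$, so $\mathcal K\subset\mathcal E$. Let $\lambda^*(b_1)<\lambda<1/\omega$. The first inequality says that $(\lambda-1)/(b_1-1)>1-\omega\lambda$. Since
$$D_{i-1}\ge\frac{\lambda-1}{b_1-1}\,b_1^i-O(i),$$
Lemma \ref{mass} applies. Let $\lambda\to\lambda^*(b_1)$ and $b_1\to b$.

If $b=\infty$, take $\lambda=1/\omega>1$. Choose the $L_i$ so large that $D_i$ increases and
$$\Phi(1,\ldots,1)(L_i-n)\ge\max_{k\le2i}\log\varphi(k).$$
Again $\mathcal K\subset\mathcal E$, and Lemma \ref{mass} gives $\dim_H\mathcal E\ge m(n-1)$. This proves Theorem \ref{thm2}.\qed

\subsection{Proof of Corollary \ref{cor}}
With $W_i=w_1+\cdots+w_i$, the $i$-th expression in \eqref{cost} is $\xi W_i-\zeta W_{i-1}$. Note that $\xi>\zeta$, and that a shift of $\varphi$ changes neither $B$ nor $b$.

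(1) Take $\Phi=W_r$. If $\xi W_i-\zeta W_{i-1}\le\kappa$ for all $i$, then $W_r\le(\kappa/\xi)\sum_{i=0}^{r-1}(\zeta/\xi)^i$. Equality in all the constraints defines a non-decreasing sequence $(W_i)$, so this bound is attained.

(2) Take $\Phi=\min_iw_i$. The set lies between $\mathcal E(\Phi,\varphi(\cdot+r))$ and $\mathcal F(\Phi,\varphi)$. The minimum in \eqref{cost} is attained at $w=(1,\ldots,1)$.

(3) Put $\Phi_1=\min(w_1+w_2,w_2+w_3)$ and $\Phi_2=\min(w_1+w_2,w_3+w_4)$. The set contains $\mathcal E(\Phi_1,\varphi(\cdot+1))$ and is contained in $\mathcal F(\Phi_1,\varphi)\cup\mathcal F(\Phi_2,\varphi)$. For $\Phi_1$, monotonicity allows us to assume that $w=(\theta,1-\theta,\theta)$ with $0\le\theta\le1$. The cost is then
$$\min_\theta\max(\xi-\zeta\theta,\ \xi-\zeta+\xi\theta)=\xi-\frac{\zeta^2}{\xi+\zeta}=\xi-\zeta+\frac{\xi\zeta}{\xi+\zeta}.$$
By (1), the cost of $\Phi_2$ is at least $\xi-\zeta+\xi^2/(\xi+\zeta)$, which is larger. So $\Phi_1$ determines the dimension.\qed

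\end{document}
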